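\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\I}{{\cal I}}
\newcommand{\A}{{\cal A}}
\newcommand{\K}{{\cal K}}
\newcommand{\LL}{{\cal L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\as}{\varphi_{\rm as}}
\newcommand{\ce}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{The Transverse Spin Asymmetry in Transition-Distribution-Amplitude
Studies: Complete Born Amplitude and Large-$Q^2$ Behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The target-transverse-spin asymmetry in backward pion electroproduction is a
leading-twist observable if the amplitude factorises in terms of Transition
Distribution Amplitudes (TDAs). We determine how it behaves under QCD evolution. At
leading-logarithmic accuracy and fixed skewness, it vanishes faster than any power of
$\alpha_s(Q^2)$. It is bounded by $\exp[-4Y\ln Y+O(Y)]$, where $Y$ grows like
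$\ln\ln Q^2$, and we construct TDAs which reach this bound. We also find that the Born
amplitude in current use counts one set of diagrams twice and omits its mirror image.
The difference cancels for nucleon exchange, but it reverses the sign of the asymmetry
at large skewness in a simple spectral model.
\end{abstract}

\section{Introduction}

Transition Distribution Amplitudes (TDAs) are matrix elements of a three-quark
light-cone operator between a baryon and a
meson~\cite{Frankfurt,PS05,review}. They enter the factorised description of the
backward electroproduction of a pion~\cite{LPS07},
\begin{equation}\label{reaction}
\gamma^\star(q)\,N(p_1)\to N'(p_2)\,\pi(p_\pi),
\end{equation}
and of crossed reactions such as $\bar pp\to\gamma^\star\pi$. Lansberg, Pire and
Szymanowski~\cite{LPS10} showed that the reaction (\ref{reaction}) has a Single
transverse Spin Asymmetry (SSA) at leading twist. The necessary phase arises because a
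TDA, unlike a Distribution Amplitude (DA), extends from the ERBL region, where all
momentum fractions are positive, into the DGLAP regions, where some are negative.

The SSA has since been evaluated at Born level in a spectral model~\cite{LPSS12} and,
along with two double asymmetries, in a more flexible one~\cite{PSSS25}. The evolution
equation of the TDAs was given in~\cite{PS05} and has recently been solved numerically
for a toy input~\cite{Pavia}. Evolution is expected to drive the TDAs towards the ERBL
region, as it does for Generalised Parton Distributions~\cite{Radyushkin}. To our
knowledge, the resulting behaviour of the SSA has not been determined. The usual
conformal expansion cannot provide it term by term, since every partial wave lives in
the ERBL region and gives a real amplitude.

In this note, we first complete the Born amplitude, from which the terms of
\ce{missing} have been missing, and we show that they matter for the SSA. We then prove
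that leading-logarithmic evolution makes the SSA vanish faster than any power of
$\alpha_s(Q^2)$, according to \ce{main}, and that the leading term in the exponent of
this bound is optimal. Factorisation is assumed throughout, as in the works quoted
above.

\section{Single Transverse Spin Asymmetry at Born level: Example of
$\gamma^\star p\to p\,\pi^0$}

\subsection{Kinematics}

We follow the conventions of~\cite{LPS07,LPS10}. The skewness $0<\xi<1$ and the
momentum transfer $\Delta=p_\pi-p_1$, of transverse part $\Delta_T$, are kept fixed,
and $M$ is the nucleon mass. We rescale the TDA momentum fractions to $z_i=x_i/2\xi$
and define
\begin{equation}
\tau=\frac{1-\xi}{2\xi},\qquad r=\frac{\tau}{1+\tau}=\frac{1-\xi}{1+\xi},\qquad
\delta=\frac{|\Delta_T|}{M}.
\end{equation}
The TDAs are real. Their support is the hexagon $\sum_iz_i=1$, $-\tau\le z_i\le1+\tau$,
and the ERBL region is the triangle $z_i\ge0$. The fractions in the DA of the outgoing
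nucleon are $y_i$. We write $\bar z=1-z$, $[dz]=dz_1dz_2dz_3\,\delta(1-\sum_iz_i)$ and
$\as=120z_1z_2z_3$.

The leading-twist amplitude is proportional to
$\bar u_2\slashed\ep\,(\I-\I'\slashed\Delta_T/M)\gamma^5u_1$, where $\I$ and $\I'$ are
convolution integrals. The asymmetry for a target spin of azimuth $\phi_S$ and a pion of
azimuth $\phi$ is then $-\A\sin(\phi-\phi_S)$, with~\cite{LPS10,LPSS12}
\begin{equation}\label{ssa}
\A=\frac{2\delta\im(\I'\I^*)}{|\I|^2+\delta^2|\I'|^2}.
\end{equation}

\subsection{The complete hard amplitude}

The quarks enter the hard part with momenta $z_ik$ and leave with momenta $y_ik'$, where
$k^2=k'^2=0$, $q=k'-k$ and $2k.k'=Q^2$. Two of them have helicity $\uparrow$ and one has
helicity $\downarrow$; the opposite case follows by parity. The three-gluon vertex does
not contribute to a colour singlet. A diagram is therefore specified by the position of
the photon and by an ordering $(i,m,j)$, which means that the middle line $m$ absorbs
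first a gluon from line $i$ and then one from line $j$. The six orderings and seven
positions give 42 diagrams, all with the same colour factor.

The current $J^\mu=\bar u(k')\gamma^\mu u(k)$ of a quark line is a transverse null
vector, with $J_\uparrow.J_\downarrow\neq0$. The photon polarisation which contributes is
$\ep\propto J_\downarrow$. For transverse vectors $v_a$, the Dirac equation gives
\begin{align}
\bar u\gamma^\mu(a\slashed k+b\slashed k')\gamma^\nu u&=2ak^\nu J^\mu+2bk'^\mu J^\nu,
\label{d3}\\
\bar u\slashed v_3(a\slashed k+b\slashed k')\slashed v_2
(a'\slashed k+b'\slashed k')\slashed v_1u&=-ab'Q^2\,
\bar u\slashed v_3\slashed v_2\slashed v_1u.\label{d5}
\end{align}
For circular polarisations, the last string equals $2(v_2.v_3)(v_1.J)$ if $v_2\propto J$
and $v_1,v_3\propto J^*$, and it vanishes otherwise.

If the photon is on the middle line, the gluon virtualities are $-z_iy_iQ^2$ and
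$-z_jy_jQ^2$. For a photon absorbed first, second or last, the two quark propagators
carry
\[
(k'-\bar z_mk,\ \bar y_ik'-z_jk),\qquad
(\bar z_jk-y_ik',\ \bar y_ik'-z_jk),\qquad
(\bar z_jk-y_ik',\ k-\bar y_mk'),
\]
and \ce{d5} applies. If the photon is on the outer line $i$, \ce{d3} combines its two
positions into the current $-2(J_i.\ep)(k'^\mu/\bar z_i+k^\mu/\bar y_i)/Q^2$. This
current is carried by a gluon of virtuality $-\bar z_i\bar y_iQ^2$, and \ce{d3} is used
once more on the middle line. Line $j$ is treated likewise. In units of
$2(J_\uparrow.J_\downarrow)(\ep.J_\uparrow)/Q^6$, the seven diagrams add up to
\begin{equation}\label{D}
D_{imj}=\frac{e_m}{z_iz_jy_iy_j}\left[\frac{\delta_{j\downarrow}}{\bar z_m\bar y_i}
-\frac{\delta_{m\downarrow}}{\bar z_j\bar y_i}
+\frac{\delta_{i\downarrow}}{\bar z_j\bar y_m}\right]
-\frac{e_i\,\delta_{i\uparrow}}{\bar z_i^2z_j\,\bar y_i^2y_j}
-\frac{e_j\,\delta_{j\uparrow}}{\bar z_j^2z_i\,\bar y_j^2y_i}.
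\end{equation}
Here $e_i$ are the quark charges, the Kronecker symbols select the helicities, and every
factor $z_i$ or $\bar z_i$ carries a $-i0$. For helicities
$\uparrow\downarrow\uparrow$, the sum over the six orderings is
$\K(e_1,e_2,e_3)=e_1K_1+e_2K_2+e_3K_1|_{1\leftrightarrow3}$, with
\begin{equation}\label{K}
\begin{split}
K_1&=\frac1{z_2z_3y_2y_3}\left[\frac1{\bar z_1\bar y_3}+\frac1{\bar z_3\bar y_1}\right]
-\frac2{\bar z_1^2\bar y_1^2}\left[\frac1{z_2y_2}+\frac1{z_3y_3}\right],\\
K_2&=-\frac1{z_1z_3y_1y_3}\left[\frac1{\bar z_1\bar y_3}+\frac1{\bar z_3\bar y_1}\right].
\end{split}
\end{equation}
As it should be, this is the Lepage--Brodsky kernel of the nucleon form
factor~\cite{LB}.

For $uud$ quarks with helicities $\uparrow\downarrow\uparrow$,
$\downarrow\uparrow\uparrow$ and $\uparrow\uparrow\downarrow$, the products of TDAs and
DAs entering $\I$ are respectively $F_-$, $F_+$ and $F_T$, where~\cite{LPS07}
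\[
F_\mp=(V_1\mp A_1)(V^p\mp A^p),\qquad F_T=4\tilde T\,T^p,\qquad
\tilde T=T_1+\frac{\Delta_T^2}{2M^2}T_4 .
\]
For $\I'$, one replaces $V_1,A_1,\tilde T$ by $V_2,A_2,(T_2+T_3)/2$. The exchange of the
two $u$ quarks groups the orderings in pairs. Three orderings remain: $(1,2,3)$,
$(3,2,1)$ and one with the $d$ quark in the middle. Their sum is
\begin{equation}\label{I}
\I=2\xi\int[dz][dy]\Big[h_1(z)\varphi_1(y)\,\K(Q_u,Q_u,Q_d)
+2h_2(z)\varphi_2(y)\,\K(Q_u,Q_d,Q_u)\Big],
\end{equation}
where $h_1=V_1-A_1$, $\varphi_1=V^p-A^p$, $h_2=\tilde T(z_1,z_3,z_2)$ and
$\varphi_2=T^p(y_1,y_3,y_2)$. Both $\varphi_1$ and $\varphi_2$ integrate to 1.

Let us compare this with Table~I of~\cite{LPS07}. Its rows 1--7 are the ordering
$(1,2,3)$; in particular, rows 3, 4 and 5 are the three terms in the bracket of \ce{D}.
Rows 8--14 have the $d$ quark in the middle. In~\cite{LPS07,LPS10,LPSS12,PSSS25}, the
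amplitude is taken to be $\I_{\rm tab}=2\sum_1^7+\sum_8^{14}$, so that a second copy of
$(1,2,3)$ stands in for $(3,2,1)$. The factor 2 is attributed in~\cite{LPS07} to the
exchange of the $u$ quarks, but this exchange leads to $(2,1,3)$. It is the exchange
$z\leftrightarrow y$ which leads to $(3,2,1)$. The shortcut is thus exact for the elastic
form factor~\cite{CZ}, where both hadrons have the same DA, but not for a TDA. The
difference is
\begin{equation}\label{missing}
\begin{split}
\I-\I_{\rm tab}=2\xi Q_u\int\frac{[dz][dy]}{z_1z_3y_1y_3}\bigg\{
&F_T\left[\frac1{\bar z_1\bar y_2}-\frac1{\bar z_2\bar y_1}\right]
-F_-\left[\frac1{\bar z_1\bar y_3}-\frac1{\bar z_3\bar y_1}\right]\\
+\,&F_+\left[\frac1{\bar z_2\bar y_3}-\frac1{\bar z_3\bar y_2}\right]\bigg\},
\end{split}
\end{equation}
and likewise for $\I'$. Each bracket is odd under $z\leftrightarrow y$. The difference
therefore vanishes when each TDA is proportional to the corresponding DA, as for the
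nucleon pole and in the soft-pion limit of $p\to\pi^0$. These are, however, cases
without an imaginary part.

\subsection{The asymmetry at large $\xi$}

To see the effect of \ce{missing}, we take $\varphi_1=\varphi_2=\as$ and
$h_{1,2}=c_{1,2}H$, with $H$ symmetric under $z_1\leftrightarrow z_3$. For distinct
indices, the integrals of $\as$ against $1/(y_iy_j\bar y_j)$, $1/(y_j\bar y_m^2)$ and
$1/(y_iy_j\bar y_m)$ are 30, 30 and 60. Hence
\begin{equation}\label{Ias}
\I=\xi\int[dz]\,H(z)\left[20(c_1+8c_2)\left(\frac2{z_2z_3\bar z_3}
-\frac1{z_2z_3\bar z_1}\right)-\frac{80(c_1-c_2)}{z_1z_3\bar z_1}\right].
\end{equation}
We now use the factorised spectral Ansatz of~\cite{LPSS12} with asymptotic shapes. In our
variables, $H$ is then the distribution of $z=(1+\tau)(a-rb)$, where $a$ and $b$ are
independent and have density $\as$. We study the limit $r\to0$.

Partial fractions and relabelling reduce every term to $1/z_3$ times a function of $z_1$:
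\[
\frac1{z_2z_3\bar z_1}=\frac1{z_2\bar z_1^2}+\frac1{z_3\bar z_1^2},\qquad
\frac1{z_3z_1\bar z_1}=\frac1{z_3z_1}+\frac1{z_3\bar z_1}.
\]
With $s=a_2+a_3$, $\beta_3=rb_3$ and $\beta=r(b_2+b_3)$, the integral over $a_3$ is
\[
\int_0^s\frac{a_3(s-a_3)\,da_3}{a_3-\beta_3-i0}
=\frac{s^2}2-\beta_3s+\beta_3(s-\beta_3)\ln\frac{s-\beta_3-i0}{-\beta_3-i0}.
\]
For $1/(z_3\bar z_1^2)$, this is integrated against $120\,\bar s/(s-\beta-i0)^2$. The
polynomial gives an imaginary part $O(r)$. The logarithm gives
$\beta_3\,O(1+|\ln(\beta_3/\beta)|)$ for $s<2\beta$, as one sees by rescaling $s$ and
moving the contour below the real axis. For $s>2\beta$, its imaginary part is $\pi$, and
it contributes $120\pi\beta_3\ln(1/\beta)+O(r)$. For the two kernels without a double
pole, the same steps give only $O(r)$. Since $b_3$ has mean $1/3$, we obtain
\[
\im\!\int\frac{[dz]\,H}{z_iz_j\bar z_m}=80\pi\,r\ln\frac1r+O(r),\qquad
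\im\!\int\frac{[dz]\,H}{z_iz_j\bar z_j}=O(r).
\]
Inserting this into Eqs.~(\ref{Ias}) and (\ref{missing}) yields, up to $O(r)$,
\begin{equation}\label{threshold}
\im\I=-1600\pi(c_1+8c_2)\,r\ln\frac1r,\qquad
\im\I_{\rm tab}=-4800\pi c_1\,r\ln\frac1r .
\end{equation}
Both real parts tend to $-2400(c_1-c_2)$. The soft-pion theorem gives
$c_2=-3c_1$~\cite{LPSS12}, so that $\im\I/\im\I_{\rm tab}\to-23/3$. If $\I'$ is non-zero
and built from TDAs proportional to $\as$, it is real and unaffected by \ce{missing}. The
complete amplitude then multiplies the SSA by the same factor $-23/3$ as $\xi\to1$.

\section{$Q^2$-dependence of the Single Transverse Spin Asymmetry}

\subsection{Evolution of the amplitude}

We now evolve the DAs and the TDAs in \ce{I} from $\mu_0$ to $\mu=Q$, and define
\begin{equation}
Y=\frac4{3\beta_0}\ln\frac{\alpha_s(\mu_0^2)}{\alpha_s(Q^2)},\qquad
\beta_0=11-\frac23n_f .
\end{equation}
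Each helicity component $h$ evolves on its own. Its light-ray form
$O(\ell)=\int[dz]\,h(z)e^{-i\ell.z}$, with $\ell.z=\sum_i\ell_iz_i$, obeys
$dO/dY=(\LL-\frac12)O$~\cite{BDKM,PS05}. Here $\LL=\LL^v+\LL^e_{12}+\LL^e_{23}$ and
\begin{align}
\LL^vF&=\sum_{i\ne j}\int_0^1d\alpha\,\frac{\bar\alpha}\alpha
\big[F(\ell_i\to\bar\alpha\ell_i+\alpha\ell_j)-F\big],\\
\LL^e_{ij}F&=\int_0^1\!d\alpha\int_0^{\bar\alpha}\!d\alpha'\,
\big[F(\ell_i\to\bar\alpha\ell_i+\alpha\ell_j,\
\ell_j\to\bar\alpha'\ell_j+\alpha'\ell_i)-F\big].
\end{align}
The constant $\frac12$ is the anomalous dimension of the normalisation $f_N$. It cancels
in $\A$, as does the overall $\alpha_s^2$, and we drop it.

All the weights in $\LL$ are positive. Thus $\LL$ generates a Markov process in which
three points on a line jump towards one another. Small jumps are infinitely many, but
their total length is finite, since $\int_0^1\bar\alpha\,d\alpha<\infty$. Writing
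$\langle F\rangle_Y$ for the mean of $F(\ell(Y))$ over histories which start at $\ell$,
the evolved function is $\langle O\rangle_Y$. This holds in the ERBL and DGLAP regions
alike.

Each term of \ce{K} has the form $1/(L_1L_2L_3)$, where each $L_a$ is some $z_i$ or
$z_i+z_j$. Feynman parameters give
\begin{equation}\label{G}
\int\frac{[dz]\,h(z,Y)}{\prod_a(L_a-i\epsilon)}=2\int[du]\,\langle G_\epsilon\rangle_Y,
\qquad G_\epsilon(\ell)=\int\frac{[dz]\,h(z,0)}{(\ell.z-i\epsilon)^3}
=\frac{i^3}2\int_0^\infty d\sigma\,\sigma^2e^{-\epsilon\sigma}O(\sigma\ell),
\end{equation}
where the starting point is defined by $\ell.z=\sum_au_aL_a$. It lies in $[0,1]^3$, and
the process stays there. Let $\ell_-\le\ell_0\le\ell_+$ be the ordered coordinates. No
$z_i$ appears squared in a denominator of \ce{K}, so any two of the $L_a$ involve at
least two different $z_i$. At the starting point, $\ell_0$ is therefore at least the
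second largest of the $u_a$, while $\ell_+\ge1/3$. It follows that
\begin{equation}\label{finite}
\int\frac{[du]}{\ell_0\ell_+^2}<\infty .
\end{equation}
On the hexagon one has $\ell.z\ge(1+\tau)(\ell_--r\ell_+)$. For
$G=\lim_{\epsilon\to0}G_\epsilon$, this gives
\begin{equation}\label{real}
\im G(\ell)=0\qquad\hbox{if}\quad\ell_->r\ell_+ .
\end{equation}
An imaginary part thus requires the three points to stay apart during the whole
evolution.

Some regularity is needed even for the Born integrals to exist. We assume that the input
DAs and TDAs are integrable, that the limit $G$ exists for $\ell_0>0$, and that
\begin{equation}\label{reg}
|G_\epsilon(\ell)|\le\frac B{\ell_0\ell_+^2}
\end{equation}
for some constant $B$. This holds for any sum of functions of the following two kinds.

(i) Functions in the ERBL region with $|h|\le Cz_1z_2z_3$, such as the usual DAs and the
nucleon pole. Indeed,
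$\int_0^1dz\int_0^\infty dz'\,zz'/(\ell_0z+\ell_+z')^3=1/(2\ell_0\ell_+^2)$.

(ii) Functions on the hexagon whose Fourier transform falls like the inverse fourth
power. The last form in \ce{G} then gives $|G_\epsilon|\le C/(\ell_+-\ell_-)^3$. For
$\ell_->\frac12(1+r)\ell_+$, the bound on $\ell.z$ gives $|G_\epsilon|\le C/\ell_+^3$
instead. The spectral part of the model of~\cite{LPSS12} is of this kind. It is the
convolution of two polynomials which vanish on the edges of their triangles, and the
transform of each falls like the inverse square.

\subsection{A bound on the evolution}

We look for a positive function which decays quickly under $\LL$ and dominates $\im G$.
We start from the lowest eigenfunctions of $\LL^v$, found by Braun, Derkachov and
Manashov~\cite{BDM,BDKM}. For even $N\ge0$ and $\ell_{ij}=\ell_i-\ell_j$, let
\begin{equation}\label{Psi}
\Psi_N=\frac{\ell_{12}^{N+3}+\ell_{23}^{N+3}+\ell_{31}^{N+3}}{\ell_{12}\ell_{23}\ell_{31}}
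=(N+1)(\chi_1+\chi_2+\chi_3),\qquad
\chi_k=\int_0^1du\,(\ell_k-u\ell_i-\bar u\ell_j)^N,
\end{equation}
where $(i,j,k)$ is a cyclic permutation. The second form follows by doing the integrals
and using $\ell_{12}+\ell_{23}+\ell_{31}=0$. It shows that
\begin{equation}\label{Psibounds}
(\ell_+-\ell_-)^N\le\Psi_N\le3(N+1)(\ell_+-\ell_-)^N .
\end{equation}
With $S_1(n)=\sum_{k=1}^n1/k$, the eigenvalue equation reads
\begin{equation}\label{EN}
\LL^v\Psi_N=-E_N\Psi_N,\qquad E_N=4S_1(N+2)-6 .
\end{equation}

For completeness, let us check \ce{EN}. We put $n=N+3$, $f_{ij}=\ell_{ij}^n$ and
$P=f_{12}+f_{23}+f_{31}$. We call $w$ the position after a jump, and set
$g_i=(\ell_i-w)^n$ and $\omega_i=dw/(w-\ell_i)$. After multiplication by
$\ell_{12}\ell_{23}\ell_{31}$, the gain terms of the two jumps within the pair $(i,j)$
are the integral from $\ell_j$ to $\ell_i$ of
\[
(\omega_k-\omega_i)(g_k-g_j+f_{jk})+(\omega_k-\omega_j)(g_k-g_i+f_{ik})
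=s_{ij}-s_{jk}-s_{ki}+2\omega_kg_k+P(\omega_j-\omega_i).
\]
Here $s_{ij}=\omega_i(g_j-f_{ji})+\omega_j(g_i-f_{ij})$ has no pole. With a cut
$\alpha>\alpha_0\to0$, the last term gives $2P\ln(1/\alpha_0)$ and the loss terms give
$-2P[\ln(1/\alpha_0)-1]$. The three pairs thus leave $6P$. The terms $2\omega_kg_k$ add up
to $4P/n$. Since the three segments form a closed path, each $s_{ij}$ contributes in total
$2\int_{\ell_j}^{\ell_i}s_{ij}=-4S_1(n)f_{ij}$. The sum is $[6+4/n-4S_1(n)]P=-E_NP$, as
required.

$\Psi_N$ is not an eigenfunction of the full $\LL$, but the remaining terms can only
decrease it. By symmetry, $2\LL^e_{12}\Psi_N+\Psi_N$ is the mean of $\Psi_N$ when
$\ell_1$ and $\ell_2$ are replaced by two independent points $\ell_1'$, $\ell_2'$,
uniform on the segment between them. By convexity, the new $\chi_3$ is at most
$\frac12[(\ell_1'-\ell_3)^N+(\ell_2'-\ell_3)^N]$, whose mean is the old $\chi_3$. For
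$\chi_1$, we write $\ell'_{1,2}=\frac12(\ell_1+\ell_2+\sigma_{1,2}\ell_{12})$ with
$|\sigma_{1,2}|\le1$. The new integrand is
\[
\Big[\bar u\big(\tfrac12(\ell_1+\ell_2)-\ell_3\big)
+\tfrac12(\sigma_1-u\sigma_2)\ell_{12}\Big]^N .
\]
The variable $\sigma_1-u\sigma_2$ has zero mean and lies between $\pm(1+u)$, and these two
end values give the old $\chi_1$ and $\chi_2$. By convexity again, the mean of the new
$\chi_1$ is at most $\frac12(\chi_1+\chi_2)$, and so is that of the new $\chi_2$. Hence
$\LL^e_{12}\Psi_N\le0$. The same holds for $\LL^e_{23}$, and therefore
$\LL\Psi_N\le-E_N\Psi_N$.

Next, we use the $SL(2)$ invariance of the kernels~\cite{BDKM}: $\LL$ commutes with
translations and with the inversion
$F(\ell_i)\to(\ell_1\ell_2\ell_3)^{-2}F(1/\ell_i)$. For every $c>0$, the function
\[
\Psi_N^c(\ell)=\prod_i(\ell_i+c)^{-2}\;
\Psi_N\Big(\frac1{\ell_1+c},\frac1{\ell_2+c},\frac1{\ell_3+c}\Big)
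\]
thus obeys the same inequality. It is smooth on $[0,1]^3$, so that
$\frac d{dY}\langle\Psi^c_N\rangle_Y=\langle\LL\Psi^c_N\rangle_Y
\le-E_N\langle\Psi_N^c\rangle_Y$. Integrating over $Y$, and then over $c$ with a positive
weight, we get
\begin{equation}\label{W}
\langle W_N\rangle_Y\le e^{-E_NY}W_N,\qquad
W_N(\ell)=\int_0^\infty dc\;c^{N+2}\,\Psi_N^c(\ell).
\end{equation}

It remains to compare $W_N$ with the right-hand side of \ce{reg}. By \ce{Psibounds}, $W_N$
lies between 1 and $3(N+1)$ times
\[
\int_0^\infty\frac{dc\;c^2\,\kappa(c)^N}{(\ell_-+c)^2(\ell_0+c)^2(\ell_++c)^2},\qquad
\kappa(c)=\frac c{\ell_-+c}\;\frac{\ell_+-\ell_-}{\ell_++c}\le1 .
\]
This integral is at most $1/(\ell_0\ell_+^2)$. For a lower bound, suppose that
$\ell_-\le\varrho\ell_+$ for some $0<\varrho\le1$, and put
$c_0=\min(\ell_0,\varrho\ell_+)/\sqrt\varrho$. Then $\ell_-\le\sqrt\varrho\,c_0$ and
$c_0\le\sqrt\varrho\,\ell_+$, whence
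$\kappa(c_0)\ge(1-\sqrt\varrho)/(1+\sqrt\varrho)$. We keep only the range
$1\le c/c_0\le1+1/(N+1)$, in which $\kappa(c)^N\ge\kappa(c_0)^N/e$,
$c/(\ell_-+c)\ge1/2$ and $\ell_++c\le3\ell_+$. As
$\sqrt\varrho\le c_0/\ell_0\le1/\sqrt\varrho$, the integral of $(\ell_0+c)^{-2}$ over this
range is at least $\sqrt\varrho/[9(N+1)\ell_0]$. Using $324\,e<900$, we arrive at
\begin{equation}\label{Wbounds}
\frac{\sqrt\varrho}{900(N+1)}\left(\frac{1-\sqrt\varrho}{1+\sqrt\varrho}\right)^{\!N}
\frac{\theta(\ell_-\le\varrho\ell_+)}{\ell_0\ell_+^2}\ \le\ W_N(\ell)\ \le\
\frac{3(N+1)}{\ell_0\ell_+^2},
\end{equation}
where $\theta$ equals 1 if the condition holds and 0 otherwise.

\subsection{The Single Transverse Spin Asymmetry at large $Q^2$}

We first take $N=0$ and $\varrho=1$, for which $E_0=0$. Eqs.~(\ref{finite}), (\ref{reg}),
(\ref{W}) and (\ref{Wbounds}) then justify the limit $\epsilon\to0$ in \ce{G} by dominated
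convergence. They also show that all the integrals over $z$ and $y$ are bounded uniformly
in $Y$. Those over $y$ are real.

We then take $\varrho=r$ and use \ce{real}. Since
$(1+\sqrt r)/(1-\sqrt r)=e^\eta$ with $\cosh\eta=1/\xi$, we find
\begin{equation}\label{imbound}
|\im\I|+|\im\I'|\le C\,(N+1)^2\,e^{N\eta-E_NY}
\end{equation}
for all even $N$ and all $Y\ge0$. The constant $C$ depends on $\xi$ and on the input, but
not on $N$ or $Y$.

We also need the real parts. Let us subtract from $h$ the function $\as P_1$, where $P_1$
is the polynomial of degree one which cancels its moments of degree zero and one. For
$\ell_->\frac12(1+r)\ell_+$, we expand $(\ell.z)^{-3}$ around $z_i=1/3$, and elsewhere we
use \ce{reg}. For the remainder, this gives
$|G|\le C(1-\ell_-/\ell_+)^2/(\ell_0\ell_+^2)$. By \ce{Wbounds} with
$\varrho=\max(\ell_-/\ell_+,\frac12)$, this is bounded by a multiple of $W_2$. The
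remainder therefore contributes $O(e^{-E_2Y})$, with $E_2=7/3$. The function $\as P_1$
follows the standard ERBL solution~\cite{LB,BDKM}, in which $\as$ is stationary and the
two waves of degree one decay like $e^{-5Y/3}$ and $e^{-2Y}$. The same argument applies to
the DAs, and \ce{Ias} gives
\begin{equation}\label{limit}
\I=\I_\infty+O(e^{-5Y/3}),\qquad\I_\infty=-2400\,\xi\int[dz]\,(h_1-h_2),
\end{equation}
with the analogous formula for $\I'$. We assume that $\I_\infty$ and $\delta\,\I'_\infty$
do not both vanish. This is the generic case, and it holds in the soft-pion limit, where
$h_2$ and $h_1$ have integrals in the ratio $-3$.

The Cauchy--Schwarz inequality applied to \ce{ssa} gives
\[
\A^2\le4\,\frac{(\im\I)^2+\delta^2(\im\I')^2}{|\I|^2+\delta^2|\I'|^2}.
\]
In \ce{imbound}, we choose the even $N$ for which $N<4Y/\eta\le N+2$, and we use
$S_1(n)>\ln n+\gamma_E$. We conclude that, for large enough $Y$,
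\begin{equation}\label{main}
\boxed{\ |\A|\le C\,Y^2\exp\left\{-4Y\left[\ln\frac{4Y}\eta+\gamma_E-\frac52\right]\right\},
\qquad\cosh\eta=\frac1\xi\ }
\end{equation}
A fixed power of $\alpha_s(Q^2)$ corresponds to $e^{-\lambda Y}$ with a fixed $\lambda$.
The SSA thus vanishes faster than any such power, for all inputs which satisfy
\ce{reg}. If both limits in \ce{limit} vanish and the amplitude falls like some
$e^{-\lambda Y}$, the bound is multiplied by $e^{\lambda Y}$ and this conclusion stands.

\subsection{TDAs which reach the bound}

Let us show that the coefficient 4 of $Y\ln Y$ cannot be increased. We take asymptotic
DAs, which do not evolve. For $\I'$, we take $h_1=\as$ and $h_2=0$, so that
$\I'=-2400\,\xi$ at all scales. For $\I$, we take $h_{1,2}=c_{1,2}H$ with $c_1=-8$ and
$c_2=1$. This is allowed, since isospin $1/2$ and $3/2$ both contribute to $p\to\pi^0$.
Evolution preserves the symmetry $z_1\leftrightarrow z_3$, and \ce{Ias} reduces to a single
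term. With $G$ computed from $H$,
\begin{equation}\label{single}
\I=720\,\xi\int\frac{[dz]\,H(z,Y)}{z_1z_3\bar z_1}
=1440\,\xi\int[du]\,\langle G\rangle_Y,\qquad\ell(0)=(u_1,u_3,u_2+u_3).
\end{equation}

As input, we choose $H=(R^2-|z-z_c|^2)^\nu$ on the disc $|z-z_c|<R$ and zero elsewhere,
with
\[
z_c=\big(\tfrac13,\tfrac13,\tfrac13\big),\qquad R=\frac{1+\tau}{\sqrt6},\qquad
\nu\ge5,\qquad2\nu>(1+\tau)^2 .
\]
This function is of kind (ii). It also has a spectral representation, with $b=z_c$ and $a$
in the disc inscribed in the triangle.

Let $\ell_\perp$ be the part of $\ell$ orthogonal to $(1,1,1)$. The line $\ell.z=0$ lies at
a distance $d\ge1/\sqrt6$ from $z_c$, with equality at $\ell=(1,0,0)$. The integral of $H$
along this line is proportional to $(R^2-d^2)^{\nu+1/2}$. Since
$\im(x-i0)^{-3}=\frac\pi2\delta''(x)$, we have, up to a positive constant,
\[
\im G=|\ell_\perp|^{-3}\,(R^2-d^2)^{\nu-3/2}\,(2\nu d^2-R^2)\quad\hbox{for }d<R,
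\]
and $\im G=0$ otherwise. Thus $\im G\ge0$ everywhere. By continuity, there is a
$\zeta>0$ such that $\im G$ exceeds a positive constant whenever $\ell_1\ge1-2\zeta$ and
$\ell_2,\ell_3\le2\zeta$.

We may therefore bound \ce{single} from below by keeping only the starting points with
$u_1\ge1-\zeta$, and only the histories which meet three independent conditions. Put
$\alpha_0=\zeta/8Y$, with $Y$ large.
\begin{itemize}
\item No jump of type $\LL^e$ occurs. This has probability $e^{-Y}$.
\item None of the four jumps of type $\LL^v$ which involve point 1 occurs with
$\alpha>\alpha_0$. This has probability
$\exp[-4Y\int_{\alpha_0}^1d\alpha\,\bar\alpha/\alpha]\ge\alpha_0^{4Y}$.
\item The values $\alpha\le\alpha_0$ of these four jumps add up to at most $\zeta$. Their sum
has mean at most $4\alpha_0Y=\zeta/2$, so this has probability at least $1/2$.
\end{itemize}
A jump moves a point by at most $\alpha$, and jumps between points 2 and 3 never increase
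$\max(\ell_2,\ell_3)$. All these histories thus end with $\ell_1\ge1-2\zeta$ and
$\ell_2,\ell_3\le2\zeta$. Hence $\im\I\ge C'e^{-Y}(\zeta/8Y)^{4Y}$ with $C'>0$. Since $\I$
is bounded and $\I'$ is a non-zero real constant, combining this with \ce{main} gives,
for $\Delta_T\ne0$,
\begin{equation}\label{sharp}
\ln|\A|=-4Y\ln Y+O(Y).
\end{equation}
The coefficient 4 counts the gluon exchanges which must be suppressed to keep one quark
apart from the other two.

\section{Other processes involving the TDAs}

\subsection{Other final states in electroproduction}

For $\gamma^\star p\to n\pi^+$, the charges $Q_u$ and $Q_d$ are exchanged in
Eqs.~(\ref{I}) and (\ref{missing}), and the neutron DAs and the $p\to\pi^+$ TDAs are used.
The proof of \ce{main} is unchanged. The derivation of \ce{imbound} involves only the
three-quark operator and the denominators of \ce{K}. It therefore also covers the
convolution integrals for backward vector mesons~\cite{vector}, provided that their TDAs
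are real and satisfy \ce{reg}.

\subsection{$\bar pp\to\ell^+\ell^-\pi^0$}

At Born level, the timelike integrals are the complex conjugates of the spacelike
ones~\cite{PS05,LPS10}. They need the same correction, \ce{missing}, and they obey the same
bound, \ce{imbound}.

Beyond this accuracy, a timelike photon brings a further phase through the continuation of
$\ln Q^2$, as discussed for other hard exclusive reactions in~\cite{MPSW}. Since
$dY/d\ln Q^2=\alpha_s/3\pi$, this shifts $Y$ by $\pm i\alpha_s/3$. If only this correction
is kept, real integrals $\I$ and $\I'$ produce
\[
|\A|\simeq\frac{2\alpha_s}3\left|\frac d{dY}\arctan\frac{\delta\,\I'}{\I}\right|,
\]
which generically falls like $\alpha_se^{-5Y/3}\propto\alpha_s^{1+20/(9\beta_0)}$. This is
an estimate, since we have not controlled the other higher-order terms. It suggests that the
timelike SSA eventually exceeds the spacelike one, and that it does not require the DGLAP
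regions.

\section{Discussion and conclusion}

The SSA identified in~\cite{LPS10} is not suppressed by a power of $Q$, as \ce{sharp}
confirms, but it does not scale. At leading-logarithmic accuracy, it falls at least as fast
as $[\alpha_s(Q^2)]^{(16/3\beta_0)\ln Y}$, up to a fixed power of $\alpha_s$. This exponent
does not depend on $\xi$, on $\Delta_T$ or on the TDA model. The amplitude, by contrast,
generically approaches the real limit of \ce{limit}, times the usual factor
$\alpha_s^2f_N^2/Q^4$.

These statements assume factorisation and the regularity condition (\ref{reg}), and they
hold at fixed $\xi$. We have shown that the bound is reached by some TDAs, not by all of
them. We have not treated higher-order coefficient functions or evolution kernels. The
asymptotic regime is also remote: halving $\alpha_s$ gives only $Y\simeq0.1$ for three
flavours, so \ce{main} does not predict a small asymmetry at JLab.

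At such energies, the completion of the Born amplitude is the more important of our two
results. The terms of \ce{missing} drop out for the nucleon pole, but they change the
imaginary part at leading order, and in the example of \ce{threshold} they reverse its
sign. The existing model predictions for the SSA~\cite{LPSS12,PSSS25} should therefore be
recomputed with \ce{I} before being compared with data.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Frankfurt} Frankfurt L L, Pobylitsa P V, Polyakov M V and Strikman M 1999
{\it Phys. Rev.} D {\bf 60} 014010
\bibitem{PS05} Pire B and Szymanowski L 2005 {\it Phys. Lett.} B {\bf 622} 83
(hep-ph/0504255)
\bibitem{review} Pire B, Semenov-Tian-Shansky K and Szymanowski L 2021 {\it Phys. Rept.}
{\bf 940} 1 (arXiv:2103.01079)
\bibitem{LPS07} Lansberg J P, Pire B and Szymanowski L 2007 {\it Phys. Rev.} D {\bf 75}
074004 (hep-ph/0701125)
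\bibitem{LPS10} Lansberg J P, Pire B and Szymanowski L 2010 arXiv:1011.6635; see also
arXiv:1008.3119
\bibitem{LPSS12} Lansberg J P, Pire B, Semenov-Tian-Shansky K and Szymanowski L 2012
{\it Phys. Rev.} D {\bf 85} 054021 (arXiv:1112.3570)
\bibitem{PSSS25} Pire B, Semenov-Tian-Shansky K, Sznajder P and Szymanowski L 2025
arXiv:2506.04961
\bibitem{Pavia} Pasquini B, Rodini S, Schiavi A and Vercesi A 2026 arXiv:2612.37327
\bibitem{Radyushkin} Radyushkin A V 2001 hep-ph/0101225
\bibitem{LB} Lepage G P and Brodsky S J 1980 {\it Phys. Rev.} D {\bf 22} 2157
\bibitem{CZ} Chernyak V L and Zhitnitsky A R 1984 {\it Phys. Rept.} {\bf 112} 173
\bibitem{BDKM} Braun V M, Derkachov S E, Korchemsky G P and Manashov A N 1999
{\it Nucl. Phys.} B {\bf 553} 355 (hep-ph/9902375)
\bibitem{BDM} Braun V M, Derkachov S E and Manashov A N 1998 {\it Phys. Rev. Lett.}
{\bf 81} 2020 (hep-ph/9805225)
\bibitem{vector} Pire B, Semenov-Tian-Shansky K and Szymanowski L 2015 arXiv:1503.02012
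\bibitem{MPSW} M\"uller D, Pire B, Szymanowski L and Wagner J 2012 {\it Phys. Rev.} D
{\bf 86} 031502
\end{thebibliography}

\end{document}
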